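# A Second-Order Method for Correlated Updates of Proton PDFs and $\alpha_s$ at Minimal Cost

Claude

*Autonomous unpublished manuscript*

## Abstract

We present a method for updating parton distribution functions (PDFs) and the strong coupling $\alpha_s$ that follows a full global refit through the leading nonlinear corrections. For $N$ eigenvector directions, the extended `ePump` method of Fu, Schmidt and Yuan uses $2N+3$ theory calculations, and its error is of first order in the nonlinearity $\epsilon$ of the fit. We show that $N+5$ calculations give the nonparabolic $\chi^2$ profile of $\alpha_s$, its best-fit value and its asymmetric uncertainty with errors $O(\epsilon^2)$, all off-diagonal terms included. Only three of these calculations need full accuracy. The same order is reached for the best-fit PDFs with $2N+4$ calculations, and for the whole $\alpha_s$ series and the profiles of individual data sets with $3N+5$. We prove that these counts are the smallest possible for a method that starts from the published sets, and that a list of sets fixed in advance needs at least $(N+2)(N+3)/2$ members. The method uses the PDF parametrization and values of the original $\chi^2$ function (four values for the $\alpha_s$ profile), but no refitting. All results are analytic.

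## I. Introduction

Hadronic cross sections depend jointly on the PDFs and on $\alpha_s$, so an unbiased extraction of $\alpha_s$ has to let the PDFs respond to the data [1]. The reference procedure is a Lagrange-Multiplier (LM) scan [2], in which the global fit is repeated at a series of values of $\alpha_s$. Its cost has made Hessian updating [3–5] a common substitute. This approach has been combined with $\alpha_s$ series of PDFs [6], and recently extended to the removal of data and to changes of theory [7].

Fu, Schmidt and Yuan [8] made $\alpha_s$ a parameter of the `ePump` update. Their method takes the original $\chi^2$ to be quadratic and the predictions to be linear in the parameters. Every profile it returns is therefore a parabola, and they observe departures from the full scan for data with nonlinear behavior, such as the CMS 8 TeV jets. The MSHT group has likewise warned that profiling fails when new data pull or constrain the PDFs strongly [9].

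Existing nonlinear corrections are either incomplete or expensive. The standard error sets determine only diagonal second derivatives. These were included in Refs. [4,5], and Eskola, Paakkinen and Paukkunen [10] added the diagonal cubic terms of the original $\chi^2$. The omitted off-diagonal terms are of the same order, and tabulating them takes a number of extra sets that grows as $N^2$ [11]. Nonlinear terms have also been incorporated in the Hessian uncertainty estimate itself [12].

In this work we include all of these terms in the update at a cost linear in $N$, by choosing a few PDF sets *after* the linear update has been performed. We also determine exactly how many calculations are necessary. Table I summarizes the results.

| Method | Output | Calculations | $N=29$ | Error |
|---|---|---|---|---|
| Ref. [8] | all outputs below | $2N+3$ | 61 | $O(\epsilon)$ |
| Any fixed list of sets | best-fit $\alpha_s$ | $\ge (N+2)(N+3)/2$ | $\ge496$ | $O(\epsilon^2)$ |
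| This work | $\alpha_s$ profile, value and uncertainty | $N+5$ | 34 | $O(\epsilon^2)$ |
| This work | contour of $\alpha_s$ and an observable | $N+8$ | 37 | $O(\epsilon^2)$ |
| This work | best-fit PDFs and $\alpha_s$ | $2N+4$ | 62 | $O(\epsilon^2)$ |
| This work | $\alpha_s$ series and individual data sets | $3N+5$ | 92 | $O(\epsilon^2)$ |

*Table I. Number of PDF sets on which the new data must be calculated. The value $N=29$ is that of CT18 [13].*

Several ingredients have a long history. A first-order error in a minimizer causes only a second-order error in the minimum, which is the principle behind Wigner's $2n+1$ theorem [14]. The line along which we evaluate $\chi^2$ is Stein's least favorable direction [15], used for confidence intervals by DiCiccio and Efron [16]. Reflection of an earlier point through the current one appears in Kurchatov's method [17] and in centered simplex gradients [18]. Our contributions are the updating scheme built from these ideas, its error bounds, and the matching lower bounds on its cost.

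Section II derives the method, and Sec. III compares its cost with the best possible. Section IV gives examples, and Sec. V concludes. The appendices complete the proofs.

## II. Updating PDFs and $\alpha_s$ Beyond Linear Order

### A. Review of the linear update

Let $n=N+1$ and $w=(z_1,\dots,z_N,t)$, with $\alpha_s=\alpha_s^0+t\,\delta\alpha_s$. The point $t=0$, $z=0$ is the original best fit. More generally, $z$ measures the displacement of the input parameters, along the Hessian eigenvectors, from the original best fit at the given $t$. Each $w$ labels one PDF set, obtained by evolving the input parametrization with the corresponding $\alpha_s$. The published sets $f^0$, $f^{+j}$ and $f^{+\alpha}$ lie at $w^{(0)}=0$ and at the unit vectors $w^{(j)}=e_j$, $j=1,\dots,n$.

Consider new measurements $X^E$ with covariance matrix $C$. One *theory calculation* means the evaluation of all their predictions $X(w)$ with one PDF set. For a tolerance $T$, the refit minimizes

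$$
F(w)=\frac{\Delta\chi^2}{T^2}=p(w)+|y(w)|^2,\qquad y=\frac{C^{-1/2}\,(X(w)-X^E)}{T}. \tag{1}
$$

Here $p(w)=|w|^2+q(w)$ describes the original data, and $q$ begins at cubic order. The minimization is over a ball $D=\{|w|\le R\}$ that contains the region of interest.

We measure the nonlinearity by a number $\epsilon$ such that, throughout $D$,

$$
\|y''\|_{\rm op},\ \|q'''\|_{\rm op}\le\epsilon,\qquad \|y'''\|_{\rm op},\ \|q''''\|_{\rm op}\le\epsilon^2 . \tag{2}
$$

The norms are Euclidean operator norms. This is the usual ordering, in which each further derivative costs one power of a relative uncertainty. It covers nonlinearity from the parametrization, the evolution, the product of two PDFs, and ratios of cross sections.

The first pass consists of $N+2$ calculations on the sets $w^{(k)}$. We allow their results $\tilde y^{(k)}$ to be approximate, with $|\tilde y^{(k)}-y(w^{(k)})|\le\eta$. They define the linear model

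$$
y_L(w)=\tilde y^{(0)}+Jw,\qquad Je_j=\tilde y^{(j)}-\tilde y^{(0)} . \tag{3}
$$

Set $H=1+J^TJ$, $\langle a,b\rangle=a^THb$ and $\|u\|^2=\langle u,u\rangle=|u|^2+|Ju|^2$. The norm $\|u\|$ measures distances in units of the *updated* uncertainty. The linear update of Ref. [8] is

$$
F_L(w)\equiv|w|^2+|y_L(w)|^2=F_L(\bar w)+\|w-\bar w\|^2,\qquad \bar w=-H^{-1}J^T\tilde y^{(0)} . \tag{4}
$$

At fixed $\alpha_s$, the minimum of $F_L$ lies on the line

$$
\ell(s)=\bar w+sv,\qquad v=\frac{H^{-1}e_n}{\sigma},\qquad \sigma^2=(H^{-1})_{nn}. \tag{5}
$$

Along this line $t=\bar t+s\sigma$, so $s$ counts updated standard deviations of $\alpha_s$ at the chosen confidence level. Note that $\|v\|=1$ and $\langle v,u\rangle=u_n/\sigma$.

We consider $|s|\le2$. Let $\rho$ bound both $|\ell(s)|$ and $|y_L(\ell(s))|$ on this range; the choice $\rho^2=F_L(\bar w)+4$ always works. We take $R\ge2\rho+1$, so that every set used below lies in $D$.

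Finally, write $g=y-y_L$, and let $\delta\ge\epsilon$ satisfy

$$
|g|,\ \|g'\|_{\rm op}\le\delta,\qquad \|q'\|_{\rm op},\ \|q''\|_{\rm op}\le2\delta \tag{6}
$$

on $D$. Taylor's theorem gives $\|g'\|_{\rm op}\le\epsilon R+\sqrt n\,(\epsilon/2+2\eta)$, $|g(0)|\le\eta$ and $\|q''\|_{\rm op}\le\epsilon R$. We may therefore take $\delta=O(\epsilon+\eta)$.

All $O(\cdot)$ statements refer to small $\delta$. Their constants depend only on $N$ and $R$, and not on $J$ or on the number of data points.

### B. Updating of the $\alpha_s$ profile

The exact LM profile is

$$
P(s)=\min\{F(w):\ w\in D,\ t=\bar t+s\sigma\}. \tag{7}
$$

The terms neglected by the linear update are $W=F-F_L=q+2y_L\cdot g+|g|^2$. For $a=\ell(s)$ and $a+u\in D$,

$$
\begin{aligned}
W(a+u)-W(a)={}&q(a+u)-q(a)+2\,Ju\cdot g(a+u)\\
&+\big[2y_L(a)+g(a+u)+g(a)\big]\cdot\big[g(a+u)-g(a)\big].
\end{aligned}
$$

Equation (6) then gives

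$$
|W(a+u)-W(a)|\le2\kappa\|u\|,\qquad \kappa=\delta\,(2+\rho+\delta). \tag{8}
$$

If $u$ leaves $\alpha_s$ unchanged, then $\langle v,u\rangle=0$ and $F_L(a+u)=F_L(a)+\|u\|^2$. Hence

$$
F(a+u)-F(a)\ \ge\ \|u\|^2-2\kappa\|u\|\ \ge\ -\kappa^2 . \tag{9}
$$

For $a=\bar w$, the same inequality holds for every $u$. We have proved the following statement, which requires neither convexity of $F$ nor small $\delta$.

**Result 1.** *For $|s|\le2$,*

$$
F(\ell(s))-\kappa^2\ \le\ P(s)\ \le\ F(\ell(s)). \tag{10}
$$

*Every minimizer $w^*(s)$ in Eq. (7) satisfies $\|w^*(s)-\ell(s)\|\le2\kappa$, and every overall minimizer $w^*$ satisfies $\|w^*-\bar w\|\le2\kappa$.*

The parabola of Ref. [8] thus misses the term $W(\ell(s))$, which is of first order. This term involves the nonlinearities only along one line, and three calculations suffice to find it.

Calculate $y_0=y(\bar w)$ and $y_\pm=y(\bar w\pm v)$ at full accuracy, and form

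$$
y_Q(s)=y_0+\frac s2\,(y_+-y_-)+\frac{s^2}{2}\,(y_++y_--2y_0). \tag{11}
$$

Let $p_C(s)$ be the cubic that interpolates $p(\ell(s))$ at $s=-1,0,1,2$. Our updated profile is the quartic polynomial

$$
\boxed{\ \hat P(s)=p_C(s)+|y_Q(s)|^2\ } \tag{12}
$$

**Result 2.** *With $N+5$ theory calculations, $\hat P(s)-P(s)=O(\delta^2)$ for $|s|\le2$. The best-fit $\alpha_s$ and both ends of the interval $\Delta\chi^2\le T^2$ obtained from $\hat P$ agree with those of the refit up to $O(\delta^2)\,\sigma\,\delta\alpha_s$.*

The proof is in Appendix A. Since $\delta=O(\epsilon+\eta)$, the errors of the first pass also enter only quadratically. Those $N+2$ calculations may be done at a lower perturbative order or with low Monte Carlo statistics.

### C. Updating of the best-fit PDFs

To correct the PDFs we need the Jacobian $y'$ at the new best fit. In this subsection the first pass is done at full accuracy, so that $\eta=0$ and $\delta=O(\epsilon)$.

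The usual sets $f^{-j}$ are the mirror images of $f^{+j}$ through the *old* best fit. We reflect the published sets through a new center $c$ instead. Taylor's theorem gives

$$
y'(c)\,\big(w^{(k)}-c\big)=\tfrac12\big[y(w^{(k)})-y(2c-w^{(k)})\big]+O(\epsilon^2). \tag{13}
$$

Every quadratic term, diagonal or not, cancels on the right. The first term in the bracket is already known, and the step sizes are of order one.

The $n+1$ vectors $w^{(k)}-c$ span the parameter space, so $n$ reflections determine the Jacobian. We denote the result by $J_c$. One Newton step then gives

$$
\hat w=\bar w-H^{-1}\Big[\tfrac12\nabla p(\bar w)+J_{\bar w}^T\,y_0\Big]. \tag{14}
$$

The cost is $(n+1)+1+n=2N+4$ calculations.

For the whole $\alpha_s$ series we use the two centers $\bar w$ and $\bar w+v$. Equation (11) supplies the derivative along $v$, so each center needs only $n-1$ reflections. With $J(s)=(1-s)J_{\bar w}+sJ_{\bar w+v}$, we set

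$$
\hat w(s)=\ell(s)-H_\perp^{-1}\Big[\tfrac12\nabla p(\ell(s))+J(s)^Ty_Q(s)\Big]. \tag{15}
$$

Here $H_\perp^{-1}=H^{-1}-vv^T$ is the inverse of the $N\times N$ PDF block of $H$, padded with zeros. The cost is $(n+1)+3+2(n-1)=3N+5$.

**Result 3.** *Suppose that $\nabla p$ is known up to $O(\epsilon^2)$ at the points where it is used. Then $\|\hat w-w^*\|=O(\epsilon^2)$. For $|s|\le2$, we also have $\|\hat w(s)-w^*(s)\|=O(\epsilon^2)$ and*

$$
y(w^*(s))=y_Q(s)+J\,[\hat w(s)-\ell(s)]+O(\epsilon^2). \tag{16}
$$

The proof is in Appendix A. The updated PDFs are generated from the parametrization at $\hat w$. They obey the sum rules and the evolution equations at the new $\alpha_s$ exactly.

### D. Practical considerations

#### Information about the original data

Equation (12) needs four evaluations of the original $\chi^2$. The gradient in Eqs. (14) and (15) follows from

$$
\partial_jp(c)=\tfrac12\big[p(c+e_j)-p(c-e_j)\big]-\tfrac12\big[p(e_j)-p(-e_j)\big]+O(\epsilon^2). \tag{17}
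$$

This formula is exact for a cubic with $\nabla p(0)=0$. Along the line, quadratic interpolation between three centers is accurate to $O(\epsilon^2)$.

Alternatively, a fitting group can publish the cubic Taylor coefficients of $p$ once, which is 4960 numbers for $N=29$. By Eq. (2), this table reproduces $p$ and its first two derivatives up to $O(\epsilon^2)$, for any later update.

If neither source is available, one can use $p(0,t)+|z|^2$, where $p(0,t)$ is the published $\alpha_s$ scan. Since $\nabla_zp(0,t)=0$ for every $t$, Taylor's theorem in $z$ gives

$$
\big|p(z,t)-p(0,t)-|z|^2\big|\le\tfrac12\,\epsilon\,|z|^2\,|w| . \tag{18}
$$

The only first-order error left in the profile is then suppressed by the square of the PDF displacement $z$.

No method can remove this error from the published sets and scan alone. The two functions $p_\pm=|w|^2\pm\frac{\epsilon}{3}t|z|^2$ satisfy Eq. (2). For $\epsilon R<3$ they have the same Hessian, error sets, $\alpha_s$ series and scan. By Result 1, their updated profiles nevertheless differ by $\frac{2\epsilon}{3}t|z|^2+O(\epsilon^2)$, evaluated at $(z,t)=\ell(s)$.

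#### Dynamical tolerances and reference values

With dynamical tolerances the published sets lie at $h_je_j$, with known $h_j$. The differences in Eq. (3) are then divided by $h_j$, which changes only the constants in our estimates.

A world-average constraint on $\alpha_s$ is included in $p$, as in Ref. [8]. If the reference value is not the minimum of $p$, the resulting term linear in $t$ is kept in $F_L$. It shifts $\bar w$ and leaves $W$ unchanged.

Results 1 and 2 hold for any linear model obeying Eq. (6). An existing `ePump` run can therefore be upgraded with just three more theory calculations.

#### Implementation summary

1. Calculate the new predictions on the $N+2$ published sets, and obtain $\bar w$ and $v$.
2. Generate the sets at $\bar w$ and $\bar w\pm v$, calculate the predictions, and form $\hat P$.
3. If updated PDFs are wanted, calculate the predictions on the reflected sets and apply Eq. (14) or (15).

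## III. Comparison with the Minimal Possible Cost

We now ask whether another choice of sets, or a better use of the same predictions, could do as well with fewer calculations. We allow any deterministic method that sees the new theory only through calculations at points of $D$. The method is given $p$ and $\epsilon$ exactly, so the comparison is independent of what is known about the original fit.

**Result 4.** *Let $N\ge3$ and $R\ge6$. There is a constant $c_0>0$, depending only on $N$ and $R$, such that the following hold for all small $\epsilon$. Errors refer to the worst case over data sets obeying Eq. (2).*

*(a) Suppose that a method starts from the $N+2$ published sets and chooses each further set using all earlier results. Its error is at least $c_0\epsilon$*

- *in the $\alpha_s$ profile, even up to an additive constant, if it uses fewer than $N+5$ calculations;*
- *in the best-fit parameters, if it uses fewer than $2N+4$;*
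- *in the $\alpha_s$ series $w^*(s)$, if it uses fewer than $3N+5$.*

*(b) A method based on a fixed list of fewer than $(N+2)(N+3)/2$ sets has an error of at least $c_0\epsilon$ in the best-fit value of $t$.*

*(c) Whatever sets it starts from, a method needs $N+2$ calculations to obtain the profile even for exactly linear data. If approximate calculations have errors $\eta=\epsilon$, it needs three at full accuracy to obtain the profile with an error below $c_0\epsilon$.*

The proof is in Appendix B. Part (a) shows that the three counts of Sec. II are exactly optimal. Part (c) shows that abandoning the published sets could save at most three calculations for the profile.

Part (b) applies to Ref. [8] and to the diagonal corrections of Refs. [4,5,10]. No processing of the standard $2N+3$ predictions can remove their first-order error in general.

## IV. Physics Examples

### A. A cross section proportional to $\alpha_s$ and the gluon PDF

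This example can be solved exactly. Take one gluon parameter $z$, a quadratic $p$, and one measurement with

$$
X=X_0(1+\gamma z)(1+\gamma t).
$$

Here $\gamma$ is the relative uncertainty of both the gluon and $\alpha_s$. Then $y=\Lambda(z+t+\gamma zt)-r$, where $\Lambda=\gamma X_0/(T\sqrt C)$ and $r=(X^E-X_0)/(T\sqrt C)$.

The diagonal second derivatives vanish, so the diagonal corrections reduce to the linear update. As functions of $t$, the exact and linear profiles are

$$
P=t^2+\frac{(\Lambda t-r)^2}{1+\Lambda^2(1+\gamma t)^2},\qquad P_L=t^2+\frac{(\Lambda t-r)^2}{1+\Lambda^2}. \tag{19}
$$

The line of Eq. (5) is $z=\Lambda(r-\Lambda t)/(1+\Lambda^2)$, and Eq. (12) gives

$$
\hat P=t^2+(\Lambda t-r)^2\,\frac{\Lambda^2+(1-\Lambda^2\gamma t)^2}{(1+\Lambda^2)^2}. \tag{20}
$$

The two errors are

$$
P_L-P=\frac{2\gamma t\,\Lambda^2(\Lambda t-r)^2}{(1+\Lambda^2)^2}+O(\gamma^2), \tag{21}
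$$

$$
\hat P-P=\frac{\gamma^2t^2\Lambda^2(\Lambda t-r)^2\,[1-\Lambda^2(1+\gamma t)]^2}{(1+\Lambda^2)^2\,[1+\Lambda^2(1+\gamma t)^2]} . \tag{22}
$$

The new error is nonnegative and of second order, as Result 1 requires. At leading order, it is smaller than the old one by the factor $\gamma|t|(1-\Lambda^2)^2/[2(1+\Lambda^2)]$. This factor is at most $1\%$ for $\gamma=0.02$, $|t|\le1$ and $\Lambda\le1$.

### B. Profiles of individual data sets

LM scans are usually displayed experiment by experiment. Let $u(s)=w^*(s)-\ell(s)$ be the displacement of the true scan from the straight line. The contribution of experiment $E$ is

$$
\chi_E^2(w^*(s))=\chi_E^2(\ell(s))+\nabla\chi_E^2(\ell(s))\cdot u(s)+\cdots . \tag{23}
$$

The second term cancels at first order in the sum over experiments, but not for each one separately. Individual profiles therefore require the corrected series of Eq. (15).

For a new experiment, $\chi_E^2/T^2$ is the squared norm of its block in Eq. (16). For an experiment in the original fit, such as the CMS 8 TeV jets, one evaluates its $\chi^2$ on the sets $\hat w(s)$. The error is then $O(\epsilon^2)$ times the slope of that $\chi^2$. In both cases the curves contain the leading nonparabolic behavior that is absent in Ref. [8].

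### C. $\sigma(gg\to H)$

The same construction gives the joint contour of $\alpha_s$ and an observable such as the Higgs cross section. The line is replaced by a plane, on which six calculations determine a quadratic function.

Appendix C shows that the resulting contour has an error $O(\delta^2)$, at a total cost of $N+8$ sets. It includes the leading displacement and distortion of the correlation ellipse of Ref. [8].

## V. Conclusion

We have raised the accuracy of correlated PDF and $\alpha_s$ updating from first to second order in the nonlinearity. The $\alpha_s$ profile takes a little over half as many theory calculations as the linear method, and only three of them need full accuracy. The best-fit PDFs take one calculation more than the linear method. These counts, and the count for the complete $\alpha_s$ series, cannot be lowered by any deterministic method that starts from the published sets.

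The method retains the parametrization and covariance matrices of the fit it approximates. It does not improve the full list of updated eigenvector sets, so second-order uncertainties are obtained by scanning the observables of interest. We have not performed a numerical comparison with a global fit, and the size of $\epsilon$ for particular LHC data sets remains to be determined.

## Appendix A: Proofs of Results 2 and 3

**Curvature of the neglected terms.** Take $2\kappa\le1$. By Result 1, all minimizers lie in the convex region $U$ of points within $\|\cdot\|$-distance 1 of the segment $\{\ell(s):|s|\le2\}$. This region lies in the interior of $D$, so the minimizers are stationary points with respect to the free parameters.

In $U$ we have $|y|\le\rho+1+\delta$. Differentiating $W$ twice gives

$$
W''[a,b]=q''[a,b]+2Ja\cdot g'b+2Jb\cdot g'a+2g'a\cdot g'b+2y\cdot y''[a,b].
$$

Consequently,

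$$
|W''[a,b]|=O(\delta)\,\|a\|\,\|b\|\quad\text{in }U. \tag{A1}
$$

**Interpolation.** Let $e(s)=y_Q(s)-y(\ell(s))$. It vanishes at $s=-1,0,1$, and $|e'''|\le\epsilon^2|v|^3$. Rolle's theorem, applied to each projection of $e$, shows that $e$, $e'$ and $e''$ are $O(\epsilon^2|v|^3)$. Recall that $|v|\le\|v\|=1$.

The same argument with four nodes shows that $p_C(s)-p(\ell(s))$ and its first two derivatives are $O(\epsilon^2)$. The function $y(\ell(s))$ and its first two derivatives are bounded by $\rho+\delta$, $1+\delta$ and $\epsilon$. Hence

$$
\frac{d^k}{ds^k}\big[\hat P(s)-F(\ell(s))\big]=O(\epsilon^2),\qquad k=0,1,2. \tag{A2}
$$

Together with Eq. (10), this proves $\hat P-P=O(\delta^2)$.

**Best-fit value and interval.** Write $w^*=\ell(s^*)+u$ with $u_n=0$. This decomposition of $w^*-\bar w$ is orthogonal, so $|s^*|$ and $\|u\|$ are at most $2\kappa$. Using $F'(w^*)=0$ and $\langle v,u\rangle=0$, we obtain

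$$
F'(\ell(s^*))\,v=-\int_0^1W''\big(\ell(s^*)+\theta u\big)[v,u]\,d\theta=O(\delta^2).
$$

Thus $\hat P'(s^*)=O(\delta^2)$. Equations (A1) and (A2) give $\hat P''=2+O(\delta)$, so the minimum of $\hat P$ is within $O(\delta^2)$ of $s^*$.

The function $\hat P-\min\hat P$ crosses 1 at $s=\pm1+O(\delta)$, with slopes $\pm2+O(\delta)$. It differs from $P-\min P$ by $O(\delta^2)$, so the ends of the interval differ by $O(\delta^2)$. Equation (9) at $\bar w$ excludes any further part of the interval at $|s|>2$. This proves Result 2.

**Choice of reflections.** Put $d_k=w^{(k)}-c$, so that $d_j-d_0=e_j$. Choose the $n$ of these vectors whose determinant is largest in absolute value. By Cramer's rule, the remaining vector is a combination of them with coefficients of modulus at most 1. Equation (13) therefore gives $y'(c)d_k$ for every $k$, and hence $J_c=y'(c)+O(\epsilon^2)$.

For Eq. (15), the derivative along $v/|v|$ is known at both centers from $y_Q'$, with error $O(\epsilon^2|v|^2)$. Choose the $n-1$ vectors $d_k$ that maximize the absolute determinant together with $v/|v|$. The other two $d_k$ again have coefficients of modulus at most 1 on the chosen vectors. Their coefficients on $v/|v|$ are bounded by the triangle inequality.

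Both Jacobians thus have errors $O(\epsilon^2)$. The second derivative of $y'(\ell(s))$ is at most $\epsilon^2$, so $J(s)=y'(\ell(s))+O(\epsilon^2)$.

**The Newton step.** Let $u=w^*(s)-\ell(s)$, and let $a$ be any vector with $a_n=0$. Stationarity gives $2\langle u,a\rangle+W'(w^*(s))a=0$. We also have $F'(\ell(s))a=W'(\ell(s))a$. Equation (A1) and $\|u\|\le2\kappa$ then imply

$$
\langle u,a\rangle+\tfrac12F'(\ell(s))\,a=O(\delta^2)\,\|a\|. \tag{A3}
$$

Now $\frac12F'a=\frac12p'a+y\cdot y'a$, and $|y'a|\le(1+\delta)\|a\|$. Replacing $p'$, $y$ and $y'$ by their approximations changes this expression by $O(\epsilon^2)\|a\|$.

It follows that $\langle w^*(s)-\hat w(s),a\rangle=O(\epsilon^2)\|a\|$. The choice $a=w^*(s)-\hat w(s)$ proves the bound for Eq. (15). The same argument at $\bar w$, with $a$ unrestricted, proves the bound for Eq. (14).

Finally, Eq. (6) gives $y(w^*(s))=y(\ell(s))+Ju+O(\delta^2)$. Since $|Ja|\le\|a\|$ for every $a$, Eq. (16) follows. This proves Result 3.

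## Appendix B: Proof of Result 4

**Indistinguishable data sets.** Take $p=|w|^2$ and $N+1$ data points with

$$
y_L(z,t)=\big(z-2a-2a't,\ 1\big), \tag{B1}
$$

where $a,a'\in\mathbb R^N$ are small and $a_1'\ne0$. The line $\ell$ is then $z=a+a't$, and $F_L(\bar w)\le2$.

Run the method on $y_L$. Let $\phi$ be a polynomial of degree at most two that vanishes at every point the method uses. Normalize it by $\max(\sup_D|\phi|,\|\phi''\|_{\rm op})=1$.

For any unit vector $\xi$ in data space, $y=y_L+\epsilon\phi\,\xi$ obeys Eq. (2) and produces the same output as $y_L$. On one of these two data sets, the error is at least half the difference between the true answers.

Put $\psi=\phi\,y_L\cdot\xi$, so that $W=2\epsilon\psi+O(\epsilon^2)$. Equations (10) and (A3) show that the true answers differ by

$$
\Delta P(s)=2\epsilon\,\psi(\ell(s)),\qquad
\Delta w^*=-\epsilon H^{-1}\nabla\psi(\bar w),\qquad
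\Delta w^*(s)=-\epsilon H_\perp^{-1}\nabla\psi(\ell(s)), \tag{B2}
$$

up to $O(\epsilon^2)$, uniformly in $\phi$.

We use two choices of $\xi$. The last coordinate vector gives $\psi=\phi$. The first gives $\psi=\phi\,(z_1-2a_1-2a_1't)$, in which the second factor is not constant on $\ell$ and has a nonzero $z$-gradient. The responses in Eq. (B2) vanish for both choices only under the following conditions.

| Output | Condition on $\phi$ | Number $d$ of linear conditions |
|---|---|---|
| Profile, up to a constant | $\phi=0$ on $\ell$ | $3$ |
| Best fit | $\phi=0$ and $\nabla\phi=0$ at $\bar w$ | $n+1$ |
| $\alpha_s$ series | $\phi=0$ and $\nabla\phi=0$ on $\ell$ | $2n+1$ |

In the last row, the first choice gives $\nabla_z\phi=0$ on $\ell$, and the second then gives $\phi=0$ on $\ell$. The remaining derivative vanishes because $v_n\neq0$.

**Independence from the published sets.** Let $Z$ be the space of polynomials of degree at most two that vanish at all $w^{(k)}$. We show that, for generic $a$ and $a'$, the $d$ conditions remain independent on $Z$.

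The polynomials that vanish with their gradient on $\ell$ are the quadratic forms in $\pi(w)=z-a-a't\in\mathbb R^N$. The $N+2$ vectors $\pi(w^{(k)})$ are

$$
-a,\qquad e_j-a\ \ (j=1,\dots,N),\qquad -a-a'.
$$

Every $N\times N$ determinant formed from them is a nonzero polynomial in $(a,a')$. For generic $(a,a')$, any $N$ of these vectors are therefore independent.

We now use a classical argument for points in general position. Fix $k$, and split the other $N+1$ vectors into two groups of at most $N-1$ each. This is possible because $N\ge3$. Each group is annihilated by a linear form that does not annihilate $\pi(w^{(k)})$. The product of the two forms is nonzero at $w^{(k)}$ and zero at all the other published points.

Quadratic forms in $\pi$ can thus take arbitrary values at the $w^{(k)}$. Subtracting a suitable one moves any quadratic polynomial into $Z$ without changing its value or gradient on $\ell$. This proves the independence.

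**Part (a).** Fix a $d$-dimensional subspace $Z_0\subset Z$ on which the $d$ conditions force $\phi=0$. The linear map from $\phi$ to its two responses is injective on $Z_0$. Its norm therefore has a positive minimum on the unit sphere of $Z_0$, and this minimum does not depend on the method.

A method with fewer than $d$ further calculations leaves some normalized $\phi\in Z_0$ that vanishes at all its points. Its error is thus at least $c_0\epsilon$. The totals $n+1+d$ are $N+5$, $2N+4$ and $3N+5$.

**Part (b).** The polynomials of degree at most two form a space of dimension $(N+2)(N+3)/2$. A shorter fixed list is therefore contained in the zero set of some normalized $\phi$, which does not depend on $a$ or $a'$.

By Eq. (B2), the best-fit $t$ changes by $-\epsilon\sigma\,v\cdot\nabla\psi(\bar w)$. This vanishes for both choices of $\xi$ only if $\phi(\bar w)=0$.

The best fit of Eq. (B1) satisfies $\bar z=a+a'\bar t$ and $\bar t=-2a'\cdot\bar z$, so $\bar w$ ranges over a set with nonempty interior. Choose finitely many pairs $(a,a')$ such that no nonzero quadratic polynomial vanishes at all their best-fit points. The map from $\phi$ to the corresponding responses is injective, and the lower bound follows as in part (a).

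**Part (c).** Run the method on the single data point $y=t$. If it uses at most $N+1$ calculations, some affine function $\phi=\phi_0+\phi_tt+\phi_z\cdot z$, with coefficient vector of length $1/2$, vanishes at all its points. The data sets $y=t\pm\phi$ give the same output. For $|t|\le1$, their profiles are

$$
t^2+\frac{[(1\pm\phi_t)t\pm\phi_0]^2}{1+|\phi_z|^2}.
$$

Both equal $2t^2$ up to a constant only if $\phi=0$. By compactness, the error is bounded below by a positive constant.

For the last statement, let every approximate calculation return $y_L$ of Eq. (B1). This is within $\eta=\epsilon$ of $y_L+\epsilon\phi\,\xi$. Two full calculations impose only two conditions on the three-dimensional space $Z_0$ for the profile, so the argument of part (a) applies.

## Appendix C: Lagrange-Multiplier Scans for Observables

Let $Y(w)$ be a vector of $k$ observables, one of which may be $\alpha_s$. Write $Y=Y_L+h$, where the linear model $Y_L$ has a Jacobian $G$ of rank $k$. Choose linear combinations of the observables such that $GH^{-1}G^T=1$. In these units we assume

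$$
|h|,\ \|h'\|_{\rm op}\le\delta,\qquad \|Y''\|_{\rm op}\le\epsilon,\qquad \|Y'''\|_{\rm op}\le\epsilon^2 .
$$

Replace the line by $\ell(s)=\bar w+H^{-1}G^Ts$, with $s\in\mathbb R^k$ and $|s|\le2$, and let $\rho$ refer to this disk.

If $Y(\ell(s)+u)=Y(\ell(s))$, then $Gu=h(\ell(s))-h(\ell(s)+u)$, so $|Gu|\le\delta\|u\|$. Hence

$$
F_L(\ell(s)+u)-F_L(\ell(s))=\|u\|^2+2s\cdot Gu\ \ge\ \|u\|^2-2|s|\,\delta\,\|u\| .
$$

Equation (8) still holds. The exact profile $P_Y$, defined by minimizing $F$ at fixed $Y$, therefore satisfies

$$
0\le F(\ell(s))-P_Y\big(Y(\ell(s))\big)\le(\kappa+|s|\,\delta)^2 . \tag{C1}
$$

Quadratic interpolation determines $y(\ell(s))$ and $Y(\ell(s))$ up to $O(\epsilon^2)$. Suitable nodes are $s=0$, $\pm e_i$ and $(e_i+e_j)/\sqrt2$ with $i<j$, which make $(k+1)(k+2)/2$ calculations. Cubic interpolation, or the table of Sec. II D, gives $p(\ell(s))$ to the same accuracy.

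The map $s\mapsto Y(\ell(s))$ differs from a translation by $O(\delta)$, as does its derivative. It therefore covers the region $\Delta\chi^2\le T^2$. The gradient of $F(\ell(s))$ is $2s+O(\delta)$, so the boundary of this region is located to $O(\delta^2)$. For $k=2$, the total cost is $(N+2)+6=N+8$ calculations.
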